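\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{On-line Ramsey numbers of bounded degree graphs are not linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the on-line Ramsey game, Builder selects edges of an infinite clique one at a time and Painter colours each of them red or blue as it appears. The \emph{on-line Ramsey number} $\tilde r(H)$ is the number of rounds Builder needs to force a monochromatic copy of a graph $H$. For paths and cycles this number is linear in the number of vertices, and Conlon asked in 2009 whether the same is true of all graphs of bounded maximum degree. We prove that it is not: there are connected $n$-vertex graphs $H_n$ of bounded maximum degree with $\tilde r(H_n)/n\to\infty$. We also show that $O(n)$ rounds do not suffice even if Builder may omit $o(n)$ edges of $H_n$.
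\end{abstract}

\maketitle

\section{Introduction}

By Ramsey's theorem, for any graphs $G$ and $H$ there is a graph whose red-blue edge colourings all contain a red $G$ or a blue $H$. The least number of edges in such a graph is the \emph{size Ramsey number} $\hat r(G,H)$ of Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}.

Beck~\cite{Beck93} and Kurek and Ruci\'nski~\cite{KR} proposed an adaptive version of this quantity. Two players, Builder and Painter, take turns on the infinite clique $K_\N$. Builder names an edge, and Painter must colour it red or blue before the next edge is named. The \emph{on-line Ramsey number} $\tilde r(G,H)$ is the least $t$ such that Builder can guarantee a red $G$ or a blue $H$ within $t$ rounds. We abbreviate $\hat r(H,H)$ and $\tilde r(H,H)$ to $\hat r(H)$ and $\tilde r(H)$. Since Builder may ignore Painter's replies altogether, $\tilde r(H)\le\hat r(H)$.

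Much of the work on this game concerns paths and cycles, where the answers are linear. Grytczuk, Kierstead and Pra\l{}at~\cite{GKP} proved that $\tilde r(P_n)\le 4n-7$. Cyman, Dzido, Lapinskas and Lo~\cite{CDLL} considered a fixed path against a long path or cycle, and showed for example that $\tilde r(P_3,C_n)=\ceil{5n/4}$ for $n\ge5$. By results of Bednarska-Bzd\k{e}ga~\cite{BB}, Mond and Portier~\cite{MP} and Adamska and Adamski~\cite{AA}, we now know that $\tilde r(P_k,P_n)=(5/3+o(1))n$ for every fixed $k\ge 9$. More generally, graphs of bounded degree and bounded treewidth have linear size Ramsey numbers~\cite{KLWY}, and hence linear on-line Ramsey numbers.

Beck~\cite{Beck90} asked whether bounded degree alone makes the size Ramsey number linear. R\"odl and Szemer\'edi~\cite{RS} showed that it does not, and Tikhomirov~\cite{Tik} improved their bound as follows.

\begin{thm}[\cite{Tik}]
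There exists $c>0$ such that for all large $n$, some $n$-vertex graph $H$ with $\Delta(H)\le3$ satisfies $\hat r(H)\ge cn\exp(c\sqrt{\log n})$.
\end{thm}

In the other direction, Kohayakawa, R\"odl, Schacht and Szemer\'edi~\cite{KRSS} proved that $\hat r(H)\le n^{2-1/\Delta+o(1)}$ for $n$-vertex graphs of maximum degree $\Delta$. See~\cite{containers} for a recent improvement.

The graphs of~\cite{RS,Tik} are disjoint unions of many small graphs, and the colouring is found by inspecting the whole host graph and blocking a component which occurs in it only rarely. Painter cannot do this, since Builder may respond by building that component next. Builder's freedom is known to be very powerful in related problems. For instance, Chen, Lin and Song~\cite{CLS} showed that he can force any $d$-degenerate graph while keeping his own graph $d$-degenerate. In 2009, Conlon~\cite[Problem~4.1]{Conlon} posed the on-line analogue of Beck's question.

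\begin{question}[\cite{Conlon}]\label{q:conlon}
Is there, for every $\Delta\in\N$, a constant $c$ such that $\tilde r(H)\le cn$ for all $n$-vertex graphs $H$ of maximum degree $\Delta$?
\end{question}

In this paper we answer Question~\ref{q:conlon} in the negative.

\begin{thm}\label{thm:main}
There exist $\Delta\in\N$ and connected graphs $H_1,H_2,\dots$ such that $|H_n|=n$ and $\Delta(H_n)\le\Delta$ for all $n$, and
\[
\lim_{n\to\infty}\tilde r(H_n)/n=\infty.
\]
\end{thm}

In fact, Painter can keep Builder linearly many edges away from his target.

\begin{thm}\label{thm:robust}
The graphs in Theorem~\ref{thm:main} can be chosen so that for every $C\ge1$ there exists $\eps>0$ with the following property for all large $n$. Painter can ensure that after $Cn$ rounds, there is no monochromatic copy of any graph obtained from $H_n$ by deleting at most $\eps n$ edges.
\end{thm}

Painter's strategy is easy to describe in outline. She maintains a small set $T$ of vertices, and colours an edge blue precisely when it has one end in $T$. From time to time she changes $T$. She does this so that a red copy of $H_n$ would have a certain part inside $T$ and most of the rest outside $T$, with no way of passing between the two. Before Builder has had time to rebuild this part elsewhere, she moves on to another part.

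The proof borrows two ideas from~\cite{RS,Tik}: a random graph is unlikely to appear near a given vertex of a bounded degree graph, and there are too few vertices of very high degree to hold much of the target. We need the first of these to apply at every scale at once, and within every dense set of edges. We arrange this by a recursive substitution in the style of Tanner~\cite{Tanner}, applied to random lifts~\cite{AL}. The large-scale structure of $H_n$ is a replacement product~\cite{RVW}, which we analyse by expander pruning~\cite{Upfal,SW}. Charging Builder linearly many edges at each of many scales of degree is reminiscent of the lower bounds for superconcentrators in~\cite{DDPW}.

Our value of $\Delta$ is enormous, and since we use a compactness argument we obtain no explicit rate of growth in Theorem~\ref{thm:main}. The result of~\cite{KLWY} shows that $\Delta$ must be at least $3$. This leaves the following questions.

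\begin{question}
Does Theorem~\ref{thm:main} hold with $\Delta=3$? Is $\tilde r(H)\le n^{1+o(1)}$ for all $n$-vertex graphs $H$ of bounded maximum degree?
\end{question}

We fix our notation in Section~\ref{sec:notation}. The target graphs are constructed in Section~\ref{sec:target}, and Section~\ref{sec:firm} contains the pruning lemmas. In Section~\ref{sec:painter} we give Painter's strategy and prove Theorems~\ref{thm:main} and~\ref{thm:robust}.

\section{Notation and conventions}\label{sec:notation}

A graph $G$ has $|G|$ vertices and $e(G)$ edges. Its power $G^\rho$ is the graph on $V(G)$ in which distinct vertices are adjacent if they are at distance at most $\rho$ in $G$. We identify a set of edges with the graph it forms. An edge \emph{meets} a set of vertices if at least one of its ends lies in the set, and is \emph{inside} the set if both do. An edge of $K_\N$ is \emph{uncovered} once Builder has named it. Throughout the paper,
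\[
\theta=10^{-3}\qquad\text{and}\qquad\eta=10^{-6}.
\]

We use two standard results. The first is Azuma's inequality: a martingale with $N$ steps, each of size at most $c$, deviates from its initial value by more than $a$ with probability at most $2\exp(-a^2/(2Nc^2))$. The second is the existence of expanders (see e.g.~\cite{Bollobas}).

\begin{thm}\label{thm:expander}
There exists $d_0\in\N$ such that for all $q\in\N$, there is a graph on $q$ vertices of maximum degree at most $d_0$ in which every set $R$ of at most $q/2$ vertices sends at least $|R|$ edges to its complement.
\end{thm}

\section{Constructing the target graphs}\label{sec:target}

The target will be a union of many graphs called links, each carrying a label. We want Painter to be able to read part of the label from any dense set of edges of a link, provided that it lies in a graph of bounded degree. A label will therefore be a sequence of random graphs of rapidly increasing size, which we call gadgets. The $i$th gadget will be legible in graphs of maximum degree at most $i$.

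\subsection{Gadgets}

\begin{defn}
A \emph{knot} of a graph $g$ is a connected subgraph of $g$ with minimum degree at least $4$. A vertex $v$ of a graph $G$ \emph{sees $g$ at range $\rho$ in $G$} if $G^\rho$ contains a copy of a knot of $g$, one of whose vertices is within distance $\rho$ of $v$ in $G$.
\end{defn}

This property is preserved on passing to a supergraph of $G$, and an isolated vertex sees nothing.

\begin{lem}\label{lem:gadgets}
There exist $d_1,d_2,\ldots\in\N$, with $d_1=12/\theta$ and each $d_{i+1}$ a multiple of $100d_i^4$, and families $\G_1,\G_2,\dots$ such that the following hold for all $i\in\N$. Here $t_i=d_{i+1}d_{i+2}$, $\rho_1=1$ and $\rho_{i+1}=4t_i\rho_i$.
\begin{enumerate}
\item[(G1)] $\G_i$ is a finite family of at least $3i$ graphs, each of which is $d_i$-regular and bipartite with $t_i$ vertices in each class.
\item[(G2)] Every knot of a graph in $\G_i$ has at least $t_i/(50d_i^3)$ vertices in each class.
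\item[(G3)] If $\Delta(G)\le i$, then each vertex of $G$ sees at most $|\G_i|/i$ members of $\G_i$ at range $\rho_i$ in $G$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $d_2=100d_1^4$, and suppose that $d_1,\dots,d_{i+1}$ have been chosen. These determine $\rho_i$. Let $d_{i+2}$ be a sufficiently large multiple of $100d_{i+1}^4$, and write $d=d_i$, $t=t_i$ and $\rho=\rho_i$.

Take two labelled classes of $t$ vertices and split each into $d$ groups of size $t/d$. Form a $d$-regular graph $g$ by placing an independent uniformly random perfect matching between each pair of groups from opposite classes. Since $u!/(u-k)!\ge(u/\ee)^k$ for $0\le k\le u$, any given set of $k$ edges lies in $g$ with probability at most $(\ee d/t)^k$.

The expected number of subgraphs of $g$ with $k$ vertices and $2k$ edges is at most
\[
\left(\frac{2\ee t}{k}\right)^{k}\left(\frac{\ee k}{4}\right)^{2k}\left(\frac{\ee d}{t}\right)^{2k}=\left(\frac{\ee^5d^2k}{8t}\right)^k,
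\]
which is at most $5^{-k}$ when $k\le t/(100d^2)$. So with probability at least $3/4$, every knot of $g$ has more than $t/(100d^2)$ vertices. In this case every knot has more than $t/(50d^2)$ edges, and hence at least $t/(50d^3)$ vertices in each class. Let $\G_i$ be the set of all outcomes with this property. Then (G1) and (G2) hold.

Now let $\Delta(G)\le i$ and $v\in V(G)$. Every ball of radius $\rho$ in $G$ has at most $\Lambda=(i+1)^{\rho}$ vertices. Hence a given vertex lies in at most $\Lambda^{2k}2^{\Lambda k}$ connected $k$-vertex subgraphs of $G^\rho$. (Describe the vertex set by a walk around a spanning tree, and then choose the edges.) There are at most $(2t)^k$ injections from such a subgraph to $V(g)$, and a knot with $k$ vertices has at least $2k$ edges. So $v$ sees $g$ at range $\rho$ with probability at most
\[
\Lambda\sum_{k\ge1}\left(\Lambda^2\,2^{\Lambda}\cdot 2t\cdot\frac{\ee^2d^2}{t^2}\right)^k\le\frac1{2i},
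\]
since $t$ is large. As $g$ is uniform on a set of which $\G_i$ forms at least three quarters, (G3) follows.
\end{proof}

From now on we fix these integers and families. For $g\in\G_i$, we say simply that $v$ \emph{sees} $g$ if it does so at range $\rho_i$.

\subsection{Blocks and kernels}

Let $J\in\N$. The elements of $\Gamma=\G_1\times\dots\times\G_J$ are called \emph{labels}. We write $q=|\Gamma|$, and $x(i)$ for the $i$th coordinate of a label $x$.

Given $x\in\Gamma$, we define bipartite graphs $B_{J+1},B_J,\dots,B_1$ in turn. One class of $B_i$ will consist of \emph{small} vertices of degree $d_i$, and the other of \emph{large} vertices of degree $d_id_{i+1}$. Let $B_{J+1}$ be the complete bipartite graph with these degrees. Given $B_{i+1}$, delete each large vertex $v$ and insert in its place a copy of $x(i)$. One class of this copy is identified with the $t_i$ neighbours of $v$, and the other consists of new vertices used by no other copy. The result is $B_i$. Its small vertices are the new ones, and its large vertices are the small vertices of $B_{i+1}$.

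We call $B(x)=B_1$ the \emph{block} of $x$. Its order and size do not depend on $x$, and it has no isolated vertices. Its maximum degree is $\Delta_0=d_1d_2$, which does not depend on $J$.

\begin{defn}
An \emph{$x$-kernel} is a graph $K$ with at least one edge such that, for all $1\le i\le J$, every vertex of $K$ sees $x(i)$ in $K$.
\end{defn}

\begin{lem}\label{lem:kernel}
Every set of at least $\theta\, e(B(x))$ edges of $B(x)$ contains an $x$-kernel.
\end{lem}

\begin{proof}
We prove the following by downward induction on $i$, the lemma being the case $i=1$.
\begin{enumerate}
\item[($\ast$)] Every set $F$ of at least $12e(B_i)/d_i$ edges of $B_i$ contains a non-empty graph $K$ without isolated vertices such that, for all $i\le j\le J$, every vertex of $K$ sees $x(j)$ at range $\rho_j/\rho_i$ in $K$.
\end{enumerate}
This is trivial for $i=J+1$, so let $i\le J$. The copies of $x(i)$ partition the edges of $B_i$, and each has $d_it_i$ edges. Call a large vertex $v$ of $B_{i+1}$ \emph{rich} if $F$ contains more than $6t_i$ edges of the copy which replaced $v$. The proportion of large vertices which are rich is at least $6/d_i$. A graph with $2t_i$ vertices and more than $6t_i$ edges has a knot, so for each rich $v$ we may choose a knot $K_v\subseteq F$ of the corresponding copy.

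Let $F'$ consist of the edges $uv$ of $B_{i+1}$ such that $v$ is rich and $u\in V(K_v)$. By (G2),
\[
|F'|\ge\frac{6}{d_i}\cdot\frac{e(B_{i+1})}{50d_i^3}\ge\frac{12e(B_{i+1})}{d_{i+1}}.
\]
Let $K'\subseteq F'$ be given by ($\ast$) for $i+1$, and let $K$ be the union of the knots $K_v$ over the large vertices $v$ of $K'$. Every vertex of $K$ lies in a knot of a copy of $x(i)$, which deals with $j=i$.

Define $\psi\colon V(K')\to V(K)$ by fixing each small vertex of $K'$ and sending each large vertex $v$ to one of the new vertices in $K_v$. Then $\psi$ is injective. Since each $K_v$ is connected and has at most $2t_i$ vertices, $\psi$ increases distances by a factor of at most $2t_i$, and every vertex of $K$ is within distance $2t_i$ of the image of $\psi$. So if $j>i$ and $\rho=\rho_j/\rho_{i+1}$, then every vertex of $K$ sees $x(j)$ at range $2t_i+2t_i\rho\le4t_i\rho=\rho_j/\rho_i$, as required.
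\end{proof}

\subsection{Links}

The \emph{frame} $Q$ is a multigraph whose vertices, called \emph{sites}, are the pairs in $\Gamma^2$. Its edges are called \emph{links}, and there are two kinds.
\begin{enumerate}
\item For each $x\in\Gamma$, we place a copy of the graph from Theorem~\ref{thm:expander} on the \emph{cloud} $W_x=\{x\}\times\Gamma$, and give its edges label $x$.
\item For each ordered pair of distinct labels $x$ and $y$, we add a link $\pi(x,y)$ with label $x$ between the sites $(x,y)$ and $(y,x)$.
\end{enumerate}
Thus $Q$ has maximum degree at most $d_0+2$, and each label is carried by at most $(d_0+1)q$ links.

Let $r=128\Delta_0^2/\theta^2$, and let $s$ be a large multiple of the order of a block. Take disjoint sets $F_v$ of $s$ vertices, one for each site $v$. For each link $f=uv$ with label $x$, let $L_f$ be a multigraph on $F_u\cup F_v$ which is the edge-disjoint union of $r$ \emph{layers}. Each layer is a spanning union of vertex-disjoint copies of $B(x)$. All the $L_f$ have the same number $m\ge rs$ of edges. A \emph{kernel} of $L_f$ is a subgraph which is an $x$-kernel.

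Let $H$ be the simple graph underlying the union of the $L_f$. Then $H$ has $n=q^2s$ vertices, and each vertex lies in at most $(d_0+2)r\Delta_0$ edges of the multigraphs $L_f$ in total. This bound is an absolute constant.

\begin{defn}
A \emph{placement} of a link $f$ is an injection $V(L_f)\to\N$. A finite set $E$ of edges of $K_\N$ \emph{affects} $f$ if some placement maps at least $\theta m$ edges of $L_f$ to edges of $E$.
\end{defn}

\begin{lem}\label{lem:links}
For fixed $J$ and all sufficiently large $s$ as above, the layers can be chosen so that the following hold.
\begin{enumerate}
\item[(L1)] If $R$ contains a proportion $p$ of the vertices of some $L_f$, then the number of edges of $L_f$ inside $R$ differs from $p^2m$ by at most $\theta m$.
\item[(L2)] Every set of at least $\theta m$ edges of any $L_f$ contains a kernel of $L_f$.
\item[(L3)] Every finite set $E$ of edges of $K_\N$ affects at most $|E|q^2/n$ links.
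\end{enumerate}
\end{lem}

\begin{proof}
The edges of $L_f$ are partitioned into copies of a block, so (L2) follows from Lemma~\ref{lem:kernel} for any choice of layers. Now place all the layers using independent uniformly random bijections, and let $s\to\infty$.

Fix $f$ and $R\subseteq V(L_f)$. The expected number of edges inside $R$ is $(p^2+o(1))m$. Reveal the $r$ bijections one value at a time. Exchanging two values of a bijection changes the count by at most $2\Delta_0$, so we obtain a martingale with $2rs$ steps of size at most $2\Delta_0$. By Azuma's inequality, it deviates by more than $\theta m/2$ with probability at most
\[
2\exp\left(-\frac{\theta^2m^2}{64rs\Delta_0^2}\right)\le2\ee^{-2s}.
\]
There are only $4^se(Q)$ choices of $f$ and $R$, so (L1) holds with probability $1-o(1)$.

If (L3) fails, then for some $1\le b\le e(Q)$ there is a set $E$ of at most $bs$ edges which affects $b$ links. We may assume that $E$ is inside $\{1,\dots,2bs\}$, so there are at most $(2bs)^{2bs}$ choices for $E$. Fix $E$ and a link $f$. There are at most $(2bs+1)^{2s}$ ways of specifying the part of a placement which lands in $\{1,\dots,2bs\}$.

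Suppose that a placement maps at least $\theta m$ edges into $E$. Then $\theta r/2$ of the layers each have at least $\theta s/2$ edges mapped into $E$. Each of these layers therefore contains a matching of size $\mu=\ceil{\theta s/(4\Delta_0)}$ which is mapped into $E$. Given the placement, there are at most $2^{bs}$ possibilities for this matching. Revealing its vertices one at a time, we see that a layer contains a given matching of size $\mu$ with probability at most $(\Delta_0/(2s-2\mu))^\mu\le(\Delta_0/s)^\mu$. So $E$ affects $f$ with probability at most
\[
(2bs+1)^{2s}\,2^r\left(2^{bs}(\Delta_0/s)^{\mu}\right)^{\theta r/2}\le s^{(2-16\Delta_0+o(1))s}\le s^{-3s}.
\]
Distinct links are independent, so (L3) fails with probability at most
\[
\sum_{b=1}^{e(Q)}2^{e(Q)}(2bs)^{2bs}s^{-3bs}=o(1).\qedhere
\]
\end{proof}

We write $H(J,s)$ for a graph $H$ whose links satisfy (L1)--(L3).

\section{Pruning the frame}\label{sec:firm}

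Painter will be able to control only some of the links. In this section we show that most of the frame remains well connected when the others are discarded.

\begin{defn}
Let $\cS$ be a set of links. For $R\subseteq W_x$, let $\partial_{\cS}(R)$ be the number of links in $\cS$ between $R$ and $W_x\setminus R$. A set $U$ of sites is \emph{$\kappa$-firm for $\cS$} if
\[
|R\cap U|\le\kappa\,\partial_{\cS}(R)
\]
for all $x\in\Gamma$ and all $R\subseteq W_x$ with $|R|\le q/2$.
\end{defn}

By Theorem~\ref{thm:expander}, $\Gamma^2$ is $1$-firm for $E(Q)$. Firmness is preserved when $U$ is shrunk or $\cS$ is enlarged, and the union of a $\kappa$-firm set and a $\kappa'$-firm set is $(\kappa+\kappa')$-firm. Note also that the condition for the cloud $W_x$ involves only links with label $x$.

\begin{lem}\label{lem:prune}
Let $U$ be $\kappa$-firm for $\cS$, and suppose that each cloud contains either no sites of $U$ or at least $9q/10$ of them. Let $\B$ be a set of links. Then there is a set $U'\subseteq U$ which is $2\kappa$-firm for $\cS\setminus\B$ and satisfies $|U\setminus U'|\le20\kappa|\B|$. Moreover, each cloud contains either no sites of $U'$ or at most $q/10$ sites of $U\setminus U'$.
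\end{lem}

\begin{proof}
We treat each cloud $W_x$ which meets $U$ separately. Let $b$ be the number of links of $\B$ inside $W_x$, and write $\partial=\partial_{\cS\setminus\B}$. If $\kappa b>q/20$, we remove all of $W_x$ from $U$, losing at most $20\kappa b$ sites. So suppose that $\kappa b\le q/20$. For all $R\subseteq W_x$ with $|R|\le q/2$, we have
\begin{equation}\label{eq:firm}
|R\cap U|\le\kappa\,\partial(R)+\kappa b.
\end{equation}
Among these sets, choose $R_0$ to maximise $|R_0\cap U|-2\kappa\,\partial(R_0)$, and remove $R_0$ from $U$. The maximum is non-negative, so~\eqref{eq:firm} gives $|R_0\cap U|\le2\kappa b\le q/10$. In particular, $|R_0|\le q/5$.

Now let $R\subseteq W_x$ with $|R|\le q/2$. If $|R\cup R_0|\le q/2$, then by the choice of $R_0$,
\[
|(R\cap U)\setminus R_0|\le2\kappa\big(\partial(R\cup R_0)-\partial(R_0)\big)\le2\kappa\,\partial(R).
\]
Otherwise $|R|>3q/10$, so $|R\cap U|\ge q/5\ge2\kappa b$. Then~\eqref{eq:firm} gives $|R\cap U|\le2\kappa\,\partial(R)$.
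\end{proof}

Applying Lemma~\ref{lem:prune} twice, we obtain a firm set which can tolerate the loss of a few more links later on.

\begin{lem}\label{lem:bulk}
For every set $\B$ of links, there is a set $M$ of sites with the following properties.
\begin{enumerate}
\item[(B1)] $M$ omits at most $42|\B|+q$ sites.
\item[(B2)] If $(x,y)\in M$, then $x\ne y$, $(y,x)\in M$ and $\pi(x,y)\notin\B$.
\item[(B3)] For every set $\B'$ of links, there is a set $M'\subseteq M$ with $|M\setminus M'|\le41|\B'|$ which is $4$-firm for $E(Q)\setminus(\B\cup\B')$, and such that $\pi(x,y)\notin\B'$ for all $(x,y)\in M'$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:prune} to $\Gamma^2$ and $\B$. This gives a set $U_1$ which is $2$-firm for $E(Q)\setminus\B$, omits at most $20|\B|$ sites, and has either no sites or at least $9q/10$ sites in each cloud. Let $M$ consist of the sites $(x,y)$ with $x\ne y$ such that $(x,y),(y,x)\in U_1$ and $\pi(x,y),\pi(y,x)\notin\B$. Then (B1) and (B2) hold. Given $\B'$, apply Lemma~\ref{lem:prune} to $U_1$ and $\B'$ to obtain a set $U_2$, and let $M'$ consist of the sites $(x,y)\in M\cap U_2$ with $\pi(x,y)\notin\B'$.
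\end{proof}

We call such a set $M$ a \emph{bulk} for $\B$. Taking $\B'=\emptyset$ shows that $M$ itself is $4$-firm for $E(Q)\setminus\B$.

\section{Bounding $\tilde r(H)$ below}\label{sec:painter}

Theorems~\ref{thm:main} and~\ref{thm:robust} will follow quickly from the next proposition.

\begin{prop}\label{prop:main}
Let $C\ge1$. For each $\nu\in\N$, fix a graph $H=H(J,s)$ with $n$ vertices, a real number $\eps>0$ and a deterministic strategy for Builder. Suppose that $J\to\infty$ and $\eps\to0$ as $\nu\to\infty$. Then for some $\nu$, Painter can reply to Builder's strategy so that after $Cn$ rounds, there is no monochromatic copy of any graph obtained from $H$ by deleting at most $\eps n$ edges.
\end{prop}

We call such a monochromatic copy a \emph{near-copy} of $H$. We play all of these games side by side, so that every object below depends on $\nu$. A \emph{constant} is a number independent of $\nu$. The symbols $O$, $o$ and $\Omega$ refer to $\nu\to\infty$, and all assertions are made for sufficiently large $\nu$. Note that $q\to\infty$. We will pass to a subsequence finitely many times. Painter's choices may depend on the whole sequence of games, but for each remaining $\nu$ they form a legal sequence of replies to Builder's strategy, which is all that we need.

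Painter maintains two finite sets $T,Z\subseteq\N$. \emph{She colours an edge blue if exactly one of its ends lies in $T$, and red otherwise.} The set $Z$ consists of vertices of very high degree, which we ignore in the analysis. We write $G$ for the graph of uncovered edges which do not meet $Z$. We will never play more than $2Cn$ rounds, so $e(G)\le2Cn$.

Before giving the details, we explain how $T$ is chosen. If $T$ never changed, then no link could be built in blue, since links are far from bipartite. A red link would lie almost entirely inside $T$ or almost entirely outside it. Of course, Builder would simply work outside $T$. To prevent this, Painter chooses a set $A$ of labels, and uses the gadgets to move the existing copies of the corresponding links into $T$. Since $T$ is small, a red copy of $H$ must then pass from $T$ to its complement, and it can only do so along edges coloured under an earlier choice of $T$. Painter keeps a supply of routes through the frame, called chains, on which there are too few such edges.

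The game is divided into phases, which are too short for Builder to rebuild the links with labels in $A$. After each phase Painter moves on to a new set of labels. This changes $T$, which threatens the chains. She therefore abandons most of them, and uses gadgets of a higher level to find a small set of vertices whose status must be preserved in order to protect the rest.

Phases are grouped into stages. During a stage, the sets $A$ are chosen by looking at a fixed graph of bounded degree, and (L3) shows that the remaining edges do little harm as long as there are at most $2\eta n$ of them. The phases become shorter from one stage to the next, but every stage lasts for at least $\eta n$ rounds.

\subsection{Good positions}

We begin with a standard subsequence-splitting argument, which determines the vertices to be ignored.

\begin{lem}\label{lem:tail}
After passing to a subsequence, we can add $o(n)$ vertices to $Z$ so that the following holds. For every constant $\gamma>0$ there is a constant $D$ such that at most $\gamma n$ edges of $G$ have an end of degree greater than $D$ in $G$.
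\end{lem}

\begin{proof}
Let $a_\nu(D)$ be the sum of the degrees of those vertices of $G$ with degree at most $D$, divided by $n$. Then $a_\nu(D)\le4C$. By a diagonal argument, we may assume that $a_\nu(D)$ converges to some $a(D)$ for each $D\in\N$. Let $a=\sup_Da(D)$. Choose $D_\nu\to\infty$ slowly enough that $a_\nu(D_\nu)\to a$, and add to $Z$ the at most $4Cn/D_\nu$ vertices of degree greater than $D_\nu$. Afterwards, the number of edges with an end of degree greater than $D$ is at most
\[
(a_\nu(D_\nu)-a_\nu(D))n=(a-a(D)+o(1))n.
\]
This is at most $\gamma n$ if $D$ is large.
\end{proof}

An edge of $G$ is \emph{wrong} if its colour differs from the one Painter's rule would give it with the current set $T$. Thus no edge is wrong at the moment it is uncovered.

\begin{defn}
A link $f$ is \emph{red-safe} if, for every placement $\phi$ of $f$, those kernels of $L_f$ which $\phi$ maps entirely to wrong red edges together contain at most $3\theta m$ edges. \emph{Blue-safe} links are defined in the same way.
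\end{defn}

By (L2), any placement of a red-safe link maps at most $4\theta m$ edges to wrong red edges, and similarly for blue. Safe links remain safe for as long as $T$ is unchanged, even if $Z$ is enlarged.

A \emph{base} is a pair $(G_0,\ell)$, where $\ell\ge40C/\eta$ is a constant integer and $G_0$ is a graph of uncovered edges with $\Delta(G_0)\le\ell$. Given a base, we call the edges of $G$ outside $G_0$ \emph{surplus} edges, and we write
\[
\alpha=1/|\G_\ell|\qquad\text{and}\qquad\delta=\eta\alpha^2/\ell.
\]
For $X\subseteq\N$, let $\|X\|$ be the sum of $|X|$ and the number of edges of $G$ which meet~$X$.

\begin{defn}\label{def:good}
A position is \emph{good} with respect to a base if there exist a set $A$ of at least $\alpha q$ labels, a set of links called \emph{active}, a set $X\subseteq T$, and sets $U$, $U_A$ and $M$ of sites with $U_A\subseteq U\cap(A\times\Gamma)$, such that the following hold.
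\begin{enumerate}
\item[(P1)] $|Z|=o(n)$, $\|T\|\le12\eta n$ and $\|X\|\le4\eta n$. The wrong edges form a graph of maximum degree $O(1)$.
\item[(P2)] There are $\Omega(q^2)$ blue-safe links.
\item[(P3)] Every placement of an active link maps at most $3\theta m$ edges to edges of $G$ which are not inside $X$.
\item[(P4)] $U$ is $O(1)$-firm for the red-safe links, and $U_A$ is $4$-firm for the active links. If $(x,y)\in U_A$, then $x\ne y$ and $\pi(x,y)$ is active.
\item[(P5)] $M$ is a bulk for a set $\B$ of at most $2\eta q^2$ links, which includes every link affected by the set of surplus edges. Each of $U_A$ and $M$ omits at most $2\theta|A|q$ sites of $A\times\Gamma$.
\item[(P6)] For some constant $k$, there are $\Omega(q^k)$ chains with $k$ terms.
\end{enumerate}
Chains are defined as follows. Distinct labels $x$ and $y$ are \emph{tied} if $(x,y),(y,x)\in U$ and at least one of $\pi(x,y)$ and $\pi(y,x)$ is red-safe. A label $x$ is \emph{attached} to $y\in A$ if $(x,y)\in U$ and $(y,x)\in U_A$. A \emph{chain} is a sequence $(x_1,\dots,x_k)$ of labels in which consecutive terms are tied, $x_1$ is tied to at least $q/2$ labels, and $x_k$ is attached to at least $|A|/2$ labels in $A$.
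\end{defn}

A red edge inside $T$ is not wrong, so (P3) implies that active links are red-safe. In particular, if $x$ is attached to $y$ then $x$ and $y$ are tied. Note also that a good position remains good when $o(n)$ vertices are added to $Z$.

\begin{lem}\label{lem:nowin}
A good position contains no near-copy of $H$.
\end{lem}

\begin{proof}
Suppose otherwise. Passing to a subsequence, we may assume that there is always a near-copy, given by an injection $\phi\colon V(H)\to\N$, and that its colour does not depend on $\nu$. Call a link $f$ \emph{intact} if $\phi$ maps all but at most $\theta m$ edges of $L_f$ to edges of $G$ of this colour. Only $O(\eps n+|Z|)=o(n)$ edges of the multigraphs $L_f$ are not mapped in this way. Since $m\ge n/q^2$, all but $o(q^2)$ links are intact.

Let $p_f$ be the proportion of vertices of $L_f$ which are mapped into $T$. By (L1), the number of edges of $L_f$ with exactly one end mapped into $T$ is within $2\theta m$ of $2p_f(1-p_f)m$.

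\medskip\noindent\textbf{Case 1:} The near-copy is blue.

By (P2), some blue-safe link $f$ is intact. At least $(1-5\theta)m$ edges of $L_f$ are mapped to blue edges which are not wrong, and each of these has exactly one end in $T$. This is impossible, since $2p_f(1-p_f)\le1/2$.

\medskip\noindent\textbf{Case 2:} The near-copy is red.

Let $S$ be the set of sites $v$ such that more than half of $\phi(F_v)$ lies in $T$. If $f$ is intact and red-safe, then at most $5\theta m$ edges of $L_f$ have exactly one end mapped into $T$. Hence $2p_f(1-p_f)\le7\theta$, so $p_f<1/10$ or $p_f>9/10$, and either both ends of $f$ lie in $S$ or neither does. It follows that
\begin{equation}\label{eq:cut}
\text{only $o(q^2)$ red-safe links have exactly one end in $S$.}
\end{equation}

Call a label $x$ \emph{inner} if $|W_x\cap S|>q/2$, and \emph{outer} otherwise. By (P1) we have $|S|\le2|T|/s\le24\eta q^2$, so at most $q/4$ labels are inner. On the other hand, let $f$ be intact and active. By (P3), all but at most $4\theta m$ edges of $L_f$ are mapped inside $T$. So $p_f^2\ge1-5\theta$ by (L1), and both ends of $f$ lie in $S$. By (P4) and (P5), it follows that $S$ omits at most $3\theta|A|q$ sites of $A\times\Gamma$. Hence at most $|A|/4$ labels in $A$ are outer.

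Every chain $(x_1,\dots,x_k)$ can therefore be extended in at least $q|A|/16$ ways to a sequence $(x_0,\dots,x_{k+1})$ in which consecutive terms are tied, $x_0$ is outer and $x_{k+1}$ is inner. By (P6), this gives $\Omega(q^{k+2})$ sequences. In each of them some outer label is followed by an inner label, and a given pair occurs consecutively in at most $(k+1)q^k$ sequences. So there are $\Omega(q^2)$ tied pairs $(x,y)$ with $x$ outer and $y$ inner.

Let $R_x=W_x\cap S$ if $x$ is outer, and $R_x=W_x\setminus S$ if $x$ is inner. Then $|R_x|\le q/2$, so (P4) and~\eqref{eq:cut} give $\sum_x|R_x\cap U|=o(q^2)$. For each of the tied pairs above, either $(x,y)\in R_x\cap U$, or $(y,x)\in R_y\cap U$, or a red-safe link joins $(x,y)\notin S$ to $(y,x)\in S$. Hence there are only $o(q^2)$ such pairs, a contradiction.
\end{proof}

\subsection{Restoring a good position after a phase}

A \emph{phase} consists of $\ceil{\delta n}$ rounds during which $T$ and $Z$ are unchanged. The next lemma is the heart of the proof.

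\begin{lem}\label{lem:phase}
Suppose that a phase is played from a position which is good with respect to $(G_0,\ell)$, and that there are at most $2\eta n$ surplus edges at the end of it. Then after passing to a subsequence, Painter can change $T$ and $Z$ so that the position is again good with respect to $(G_0,\ell)$.
\end{lem}

\begin{proof}
We keep the notation of Definition~\ref{def:good} for the position at the start of the phase. First enlarge $Z$ as in Lemma~\ref{lem:tail}. Call an edge of $G$ \emph{recent} if it was uncovered during the phase, and \emph{old} otherwise. No recent edge is wrong, so safe links are still safe and chains are still chains. Moreover, (P3) still holds for old edges, and $\B$ includes every link affected by the set of old surplus edges. We now have $\|T\|\le13\eta n$ and $\|X\|\le5\eta n$.

\medskip\noindent\textbf{Step 1:} Choosing a new set of labels.

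Let $M^+$ be a bulk for the set of links affected by the current set of surplus edges. There are at most $2\eta q^2$ such links by (L3). By (B1), each of $M$ and $M^+$ omits at most $\theta q^2/10$ sites.

Choose $g\in\G_\ell$ uniformly at random. Let $A'=\{x\in\Gamma:x(\ell)=g\}$, so that $|A'|=\alpha q$. Let $X_g$ be the set of vertices which see $g$ in $G_0$. By (G3), the expected sum of the $G_0$-degrees of the vertices in $X_g$ is at most $4Cn/\ell\le\eta n/10$. Using this, (P5) and Markov's inequality, we see that each of the following fails with probability at most $1/10$.
\begin{enumerate}
\item[(a)] $M$ omits at most $\theta|A'|q$ sites of $A'\times\Gamma$.
\item[(b)] $M^+$ omits at most $\theta|A'|q$ sites of $A'\times\Gamma$.
\item[(c)] $U_A\cap M$ omits at most $40\theta|A||A'|$ sites of $A\times A'$.
\item[(d)] The $G_0$-degrees of the vertices in $X_g$ sum to at most $\eta n$.
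\end{enumerate}
Fix $g$ for which (a)--(d) all hold. No vertex of $X_g$ is isolated in $G_0$, and there are at most $2\eta n$ surplus edges, so (d) gives $\|X_g\|\le4\eta n$.

\medskip\noindent\textbf{Step 2:} Extending the chains away from $T$.

Let $\B^*$ be the set of links affected by the set of edges of $G$ which meet $T\cup X_g$, and let $M^*$ be a bulk for $\B^*$. There are at most $17\eta n$ such edges, so $M^*$ omits at most $\theta q^2$ sites by (L3) and (B1). In particular, all but at most $q/4$ labels $x$ satisfy $|M^*\cap W_x|\ge q/2$.

Let $\cP$ be the set of sequences $(x_0,\dots,x_k)$ such that $(x_1,\dots,x_k)$ is a chain, $x_0$ is tied to $x_1$, and $|M^*\cap W_{x_0}|\ge q/2$. Each chain has at least $q/4$ such extensions, so $|\cP|=\Omega(q^{k+1})$.

\medskip\noindent\textbf{Step 3:} Choosing the vertices to be left alone.

By Lemma~\ref{lem:tail}, there is a constant $D$ such that at most $\delta n/4$ edges of $G$ have an end of degree greater than $D$. Call these edges \emph{heavy}. Let $G_1$ consist of all edges of $G$ which are not heavy, together with all wrong edges. By (P1), we have $\Delta(G_1)=O(1)$.

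Let $j\ge\Delta(G_1)$ be a large constant. For $h\in\G_j$, let $Y_h$ be the set of vertices which see $h$ in $G_1$. By (G3), the average size of $Y_h$ is at most $4Cn/j$. Call a label $x$ \emph{cheap} if $|Y_{x(j)}|\le\delta n/(2k+4)$. The proportion of labels which are not cheap is at most $8C(k+2)/(\delta j)$. So we may choose $j$ such that at least half of the sequences in $\cP$ consist entirely of cheap labels, and at least half of the blue-safe links have cheap labels.

Since $|\G_j|$ is a constant, the pigeonhole principle now gives $h_0,\dots,h_{k+1}\in\G_j$, with $|Y_{h_i}|\le\delta n/(2k+4)$ for all $i$, such that the following hold.
\begin{enumerate}
\item[(e)] $\Omega(q^{k+1})$ sequences in $\cP$ satisfy $x_i(j)=h_i$ for all $0\le i\le k$.
\item[(f)] $\Omega(q^2)$ blue-safe links have a label $x$ with $x(j)=h_{k+1}$.
\end{enumerate}
Call a label $x$ \emph{frozen} if $x(j)\in\{h_0,\dots,h_{k+1}\}$. Let $Y$ consist of $Y_{h_0}\cup\dots\cup Y_{h_{k+1}}$, together with both ends of every heavy edge and every recent edge. Then $|Y|\le4\delta n$.

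\medskip\noindent\textbf{Step 4:} Defining the new position.

Let $X'=X_g\setminus Y$. Painter replaces $T$ by
\[
T'=(T\cap Y)\cup X\cup X'.
\]
Since $X\subseteq T$, we have $T'\cap Y=T\cap Y$ and $T'\subseteq T\cup X_g$. In particular, an edge inside $Y$ is wrong after the change if and only if it was wrong before.

Let $E'$ consist of the recent edges and the edges of $G_0$ which meet $Y$, so that $|E'|\le6\ell\delta n$. Let $\B'$ be the set of links affected by $E'$, and apply (B3) to $M$ and $\B'$ to obtain $M'$. By (L3),
\begin{equation}\label{eq:loss}
|M\setminus M'|\le246\,\ell\delta q^2\le\theta\alpha^2q^2\le\theta|A||A'|.
\end{equation}
The new active links are those which have labels in $A'$ and do not lie in $\B\cup\B'$. Finally, set
\[
U_{A'}=M'\cap(A'\times\Gamma),\qquad U'=\{(x,y)\in U:x\text{ is frozen}\}\cup U_A\cup U_{A'}\cup M^*.
\]
We will show that $A'$, $X'$, $U'$, $U_{A'}$ and $M^+$ witness that the new position is good.

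\medskip\noindent\textbf{Step 5:} Identifying safe links.

Heavy edges are inside $Y$, so every edge which is wrong after the change lies in $G_1$. We claim that the following hold after the change.
\begin{enumerate}
\item Every link with a frozen label which was red-safe or blue-safe is still so.
\item Every previously active link is red-safe.
\item Every link outside $\B^*$ is red-safe.
\item Every new active link satisfies (P3) with $X'$ in place of $X$, and so is red-safe.
\end{enumerate}

For (i), let $f$ have a frozen label $x$, and suppose that a placement maps a kernel of $L_f$ to edges which are now wrong. The image is an $x$-kernel in $G_1$, so all its vertices lie in $Y_{x(j)}\subseteq Y$. Hence its edges were already wrong before the change, and (i) follows.

For (ii), note that recent edges are inside $Y$, and so are not wrong. Neither are red edges inside $X$, since $X\subseteq T'$. So every wrong red edge is an old edge which is not inside $X$, and (ii) follows from (P3). Similarly, every wrong red edge meets $T'\subseteq T\cup X_g$, which gives (iii).

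For (iv), fix a placement of a new active link $f$. Since $f\notin\B\cup\B'$, fewer than $2\theta m$ edges of $L_f$ are mapped to old surplus edges or to $E'$. Let $F$ be the set of all other edges of $L_f$ which are mapped to edges of $G$ not inside $X'$. The image of each edge in $F$ lies in $G_0$ and does not meet $Y$, so it is not inside $X_g$. But the label of $f$ lies in $A'$, so any kernel of $L_f$ which is mapped into $G_0$ has all its vertices mapped into $X_g$. Hence $F$ contains no kernel, and $|F|<\theta m$ by (L2). This proves (iv).

\medskip\noindent\textbf{Step 6:} Checking (P1)--(P6).

The wrong edges lie in $G_1$, so they form a graph of maximum degree $O(1)$. We have $\|X'\|\le\|X_g\|\le4\eta n$ and $\|Y\|\le(\ell+1)|Y|+2\eta n\le3\eta n$. Hence $\|T'\|\le\|Y\|+\|X\|+\|X'\|\le12\eta n$, and (P1) holds. Property (P2) follows from (f) and (i), and (P3) is (iv).

By (B2) and (B3), the set $U_{A'}$ is $4$-firm for the new active links, and $\pi(x,y)$ is a new active link for each $(x,y)\in U_{A'}$. The four sets whose union is $U'$ are each $O(1)$-firm for the red-safe links, by (i), (ii), (iv) and (iii) respectively. So (P4) holds. Property (P5) follows from (a), (b) and~\eqref{eq:loss}.

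It remains to find chains. Let $(x_0,\dots,x_k)$ be one of the sequences in (e). Its terms are frozen, so consecutive terms are still tied by (i). By (B2) and (iii), $x_0$ is tied to each of the at least $q/2$ labels $y$ with $(x_0,y)\in M^*$. By (ii), $x_k$ is tied to each of the at least $|A|/2$ labels in $A$ to which it was previously attached.

Now $y\in A$ is attached to $z\in A'$ in the new position whenever $(y,z)\in U_A$ and $(z,y)\in M'$. By (c), (B2) and~\eqref{eq:loss}, this fails for at most $41\theta|A||A'|$ pairs $(y,z)$. So all but at most $82\theta|A|\le|A|/4$ labels in $A$ are attached to at least half of the labels in $A'$. Hence there are at least $|A|/4=\Omega(q)$ labels $y$ such that $(x_0,\dots,x_k,y)$ is a chain in the new position. This gives $\Omega(q^{k+2})$ chains with $k+2$ terms, and (P6) holds.
\end{proof}

\subsection{Proofs of the main results}

Surplus edges accumulate as phases are played. When there are too many, Painter absorbs almost all of them into a new base.

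\begin{lem}\label{lem:stage}
Suppose that the position is good with respect to some base. After passing to a subsequence and enlarging $Z$, there is a base with respect to which the position is good and there are at most $\eta n/2$ surplus edges.
\end{lem}

\begin{proof}
Let $\alpha$ be the value for the given base. Apply Lemma~\ref{lem:tail}, and choose a constant $D$ such that at most $\eta\alpha n/2$ edges of $G$ have an end of degree greater than $D$. Let $G_0$ consist of all other edges of $G$. Choose a constant $\ell\ge\max\{D,40C/\eta\}$ with $|\G_\ell|\ge1/\alpha$.

With respect to $(G_0,\ell)$ there are at most $\eta\alpha n/2$ surplus edges, and these affect at most $\eta\alpha q^2/2$ links by (L3). By (B1), a bulk for these links omits at most $21\eta\alpha q^2+q\le2\theta|A|q$ sites. So (P5) holds with this bulk in place of $M$. The lower bound on $|A|$ has only become weaker, and the other conditions do not involve the base.
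\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Before the first round, let $T=Z=\emptyset$. Every link is then red-safe and blue-safe. Take $A=\Gamma$ and $X=\emptyset$, let every link be active, let $U=U_A=\{(x,y):x\ne y\}$, and let $M$ be a bulk for $\emptyset$. Every single label forms a chain, so the position is good with respect to any base.

Painter now plays $\ceil{C/\eta}$ stages. At the start of each stage she chooses a base using Lemma~\ref{lem:stage}, and this determines a constant $\delta\le\eta/9$. She then plays $\ceil{\eta/\delta}$ phases, applying Lemma~\ref{lem:phase} after each one. A stage lasts for between $\eta n$ and $3\eta n/2$ rounds, so there are never more than $2\eta n$ surplus edges and Lemma~\ref{lem:phase} always applies.

There are finitely many phases in total, so we pass to a subsequence only finitely often. At the end of the last stage, between $Cn$ and $2Cn$ rounds have been played and the position is good. By Lemma~\ref{lem:nowin}, it contains no near-copy of $H$.
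\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:robust}]
For each fixed $J$ and all large $n$, Lemma~\ref{lem:links} gives a graph $H(J,s)$ with between $n/2$ and $n$ vertices. Given $n$, choose such a graph with $J$ as large as possible, so that $J\to\infty$ as $n\to\infty$. Form $H_n$ by adding isolated vertices until there are $n$ vertices in total, and then adding the edges of a spanning path. For the finitely many $n$ with no such $J$, let $H_n$ be a path. Then $H_n$ is connected, and its maximum degree is at most the absolute constant $\Delta=(d_0+2)r\Delta_0+2$.

Suppose that Theorem~\ref{thm:robust} fails for some $C$. A game of bounded length is determined. So for each $\nu\in\N$ there exists $n_\nu\ge\nu$ such that Builder has a strategy which, within $Cn_\nu$ rounds, forces a monochromatic copy of $H_{n_\nu}$ with at most $n_\nu/\nu$ edges deleted. This contradicts Proposition~\ref{prop:main}, applied to the corresponding graphs $H(J,s)$ with $\eps=2/\nu$ and with $2C$ in place of $C$. Hence Theorem~\ref{thm:robust} holds. In particular, for every $C$ we have $\tilde r(H_n)>Cn$ for all large $n$, which proves Theorem~\ref{thm:main}.
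\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} N. Adamska and G. Adamski, Lower bounds for online size Ramsey numbers for paths, arXiv:2504.14926.

\bibitem{AL} A. Amit and N. Linial, Random graph coverings I: general theory and graph connectivity, \emph{Combinatorica} \textbf{22} (2002), 1--18.

\bibitem{Beck90} J. Beck, On size Ramsey number of paths, trees and circuits II, in \emph{Mathematics of Ramsey Theory}, Springer, 1990, 34--45.

\bibitem{Beck93} J. Beck, Achievement games and the probabilistic method, in \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, Vol.~1, Bolyai Soc. Math. Stud., 1993, 51--78.

\bibitem{BB} M. Bednarska-Bzd\k{e}ga, Off-diagonal online size Ramsey numbers for paths, \emph{European J. Combin.} \textbf{118} (2024), 103873.

\bibitem{Bollobas} B. Bollob\'as, The isoperimetric number of random regular graphs, \emph{European J. Combin.} \textbf{9} (1988), 241--244.

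\bibitem{CLS} W. Chen, Q. Lin and S. Song, Tight degeneracy bounds in online Ramsey games, arXiv:2610.01516.

\bibitem{Conlon} D. Conlon, On-line Ramsey numbers, \emph{SIAM J. Discrete Math.} \textbf{23} (2009), 1954--1963.

\bibitem{CDLL} J. Cyman, T. Dzido, J. Lapinskas and A. Lo, On-line Ramsey numbers of paths and cycles, \emph{Electron. J. Combin.} \textbf{22} (2015), \#P1.15.

\bibitem{DDPW} D. Dolev, C. Dwork, N. Pippenger and A. Wigderson, Superconcentrators, generalizers and generalized connectors with limited depth, in \emph{Proc. 15th ACM STOC}, 1983, 42--51.

\bibitem{EFRS} P. Erd\H{o}s, R. J. Faudree, C. C. Rousseau and R. H. Schelp, The size Ramsey number, \emph{Period. Math. Hungar.} \textbf{9} (1978), 145--161.

\bibitem{GKP} J. A. Grytczuk, H. A. Kierstead and P. Pra\l{}at, On-line Ramsey numbers for paths and stars, \emph{Discrete Math. Theor. Comput. Sci.} \textbf{10}(3) (2008), 63--74.

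\bibitem{KLWY} N. Kam\v{c}ev, A. Liebenau, D. R. Wood and L. Yepremyan, The size Ramsey number of graphs with bounded treewidth, \emph{SIAM J. Discrete Math.} \textbf{35} (2021), 281--293.

\bibitem{KRSS} Y. Kohayakawa, V. R\"odl, M. Schacht and E. Szemer\'edi, Sparse partition universal graphs for graphs of bounded degree, \emph{Adv. Math.} \textbf{226} (2011), 5041--5065.

\bibitem{KR} A. Kurek and A. Ruci\'nski, Two variants of the size Ramsey number, \emph{Discuss. Math. Graph Theory} \textbf{25} (2005), 141--149.

\bibitem{MP} A. Mond and J. Portier, The asymptotic of off-diagonal online Ramsey numbers for paths, arXiv:2312.16628.

\bibitem{RVW} O. Reingold, S. Vadhan and A. Wigderson, Entropy waves, the zig-zag graph product, and new constant-degree expanders, \emph{Ann. of Math.} \textbf{155} (2002), 157--187.

\bibitem{RS} V. R\"odl and E. Szemer\'edi, On size Ramsey numbers of graphs with bounded degree, \emph{Combinatorica} \textbf{20} (2000), 257--262.

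\bibitem{SW} T. Saranurak and D. Wang, Expander decomposition and pruning: faster, stronger, and simpler, in \emph{Proc. 30th ACM-SIAM SODA}, 2019, 2616--2635.

\bibitem{containers} Size-Ramsey for bounded-degree graphs via containers, preprint, arXiv:2612.15401.

\bibitem{Tanner} R. M. Tanner, A recursive approach to low complexity codes, \emph{IEEE Trans. Inform. Theory} \textbf{27} (1981), 533--547.

\bibitem{Tik} K. Tikhomirov, On bounded degree graphs with large size-Ramsey numbers, \emph{Combinatorica} \textbf{44} (2024), 9--14.

\bibitem{Upfal} E. Upfal, Tolerating a linear number of faults in networks of bounded degree, \emph{Inform. and Comput.} \textbf{115} (1994), 312--320.

\end{thebibliography}

\end{document}
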